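# Logarithmic edge-width suffices for Grötzsch's theorem on orientable surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every triangle-free graph embedded in the orientable surface of genus $g\ge1$ with edge-width at least $C\log(g+1)$ is 3-colorable, where $C$ is an absolute constant. The previous bound was $O(g^{4/3})$, and $O(g\log g)$ for graphs with only even faces. We also prove that logarithmic edge-width makes Eulerian triangulations 4-colorable. Both bounds are optimal up to the constant.

## 1. Introduction

Graphs to be colored are finite and simple, and logarithms are binary. Let $S_g$ be the closed orientable surface of genus $g\ge1$. The *edge-width* of an embedded graph is the length of a shortest non-contractible cycle.

Grötzsch [10] proved that planar triangle-free graphs are 3-colorable. How much edge-width is needed for the same conclusion on $S_g$? The following was known.

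- Hutchinson [11] proved that edge-width exponential in $g$ suffices when all faces are even.
- Dvořák, Král' and Thomas [6] proved that sufficiently large edge-width suffices for all triangle-free graphs, without quantifying it.
- Bang, Dvořák, Heath and Lidický [1] obtained $O(g^{4/3})$, and $O(g\log g)$ when all faces are even. They use lattice flatness theorems in dimension $2g$. Those theorems have since been improved [15], but the flatness constant is at least linear in the dimension.
- Postle and Thomas [14] obtained $O(\log g)$ if 4-cycles are also forbidden, or if a fourth color is allowed.

Graphs of large girth and chromatic number give a lower bound of $\Omega(\log g)$. We close the gap.

**Theorem 1.** *There is an absolute constant $C$ such that every triangle-free graph embedded in $S_g$ with edge-width at least $C\log(g+1)$ is 3-colorable.*

Hutchinson, Richter and Seymour [12] proved that Eulerian triangulations of $S_g$ of large edge-width are 4-colorable, with no explicit bound. Briański, Král', Lamaison and Shu [2] showed that edge-width 10 suffices on the torus. We determine the dependence on the genus.

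**Theorem 2.** *There is an absolute constant $C$ such that every Eulerian triangulation of $S_g$ with edge-width at least $C\log(g+1)$ is 4-colorable.*

Section 5 shows that both bounds have the right order.

We start from the idea of [2]. The obstruction to coloring is a monodromy, which can be concentrated on curves and undone by recoloring across them, provided there is room around the curves. In [2] the room comes from planar geometry of numbers. Here it comes from Theorem 3 below.

Glue $4g-2$ unit equilateral triangles to form $S_g$ so that all corners become one point $x$. Call this triangulation $T$, and call its edges *seams*. Each seam lies in two different triangles, since an orientable self-gluing would create a second vertex.

Near $x$ the metric is $dr^2+a^2r^2d\phi^2$, where $a=2g-1$. Put $r_1=1/100$ and $s_0=r_1(1-1/a)/2$. Replace the part $r\le r_1$ by the cap $ds^2+\psi(s)^2d\phi^2$, $0\le s\le r_1+s_0$, where $\psi$ is a convex smoothing of $\max\{s,a(s-s_0)\}$ near $s=r_1/2$. We call the result a *standard surface*. It is smooth and nonpositively curved. Rescaling the radius gives a 2-Lipschitz homeomorphism onto it from the unsmoothed surface.

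An *$\varepsilon$-drawing* is an embedding in a standard surface in which every edge is a geodesic of length less than $\varepsilon$.

**Theorem 3.** *For every $\varepsilon>0$ there is $C$ such that every embedding in $S_g$ with edge-width at least $C\log(g+1)$ is homeomorphic to an $\varepsilon$-drawing.*

**Theorem 4.** *There is an absolute constant $\varepsilon>0$ such that*

*(a) every triangle-free graph with an $\varepsilon$-drawing is 3-colorable;*

*(b) every $\varepsilon$-drawn Eulerian triangulation is 4-colorable.*

Theorems 1 and 2 follow immediately. We do not optimize constants.

## 2. Drawings with short edges

### 2.1 A spanning tree

Given a spanning tree $F$ of an embedded graph, the *cost* of a walk is the least number of traversals of edges outside $F$ among walks homotopic to it with fixed ends. Cost is subadditive.

**Lemma 5.** *Let $G$ be cellularly embedded in $S_g$ with edge-width at least $w\ge100$. Put $n=\lceil3\log(gw)\rceil$ and $\ell=\lfloor w/(100n)\rfloor$, and assume $\ell\ge1$. Then for some spanning tree, every walk $W$ has cost at most $122(|W|/\ell+n)$.*

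The proof uses a variant of random-shift clustering [13] to obtain a property similar to that of scattering partitions [9].

*Proof.* Apply the tree–cotree decomposition [7] to a breadth-first search tree. It gives $2g$ edges which, together with the tree paths from their ends to the root, cut the surface into a disc. Let $S$ be the vertex set of these at most $4g$ shortest paths. Then $G-S$ lies in a disc. Every ball of radius $w/5$ contains at most $4g(2w/5+1)\le2gw$ vertices of $S$.

*Random choices.* Let $E_c$, $c\in S$, be independent exponential variables of mean 1. For each $a\in S$, declare the event $|\log E_a|>n$ bad. Its probability is at most $2^{1-n}$.

For $a,b\in S$ with $d(a,b)\le5n\ell$, fix a shortest path $P_{ab}$. Choose $y_0=a,y_1,\dots,y_{5n}=b$ in order along it, with repetitions allowed and consecutive distances at most $\ell$. Let $S_a=\{c\in S:d(a,c)\le7n\ell\}$.

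A *profile* is an integer sequence $j_0,\dots,j_{5n}$ with $|j_0|\le n$ and $|j_{i+1}-j_i|\le1$. Given a profile, put
$$\tau_c=\max_i 2^{\,j_i-d(c,y_i)/\ell}.$$
The bad event for $(a,b)$ is that, for some profile, all $c\in S_a$ satisfy $E_c\ge\tau_c$ and at least $60n$ of them satisfy $E_c\le8\tau_c$.

For a fixed profile, let $Y_c$ be $0$ if $E_c<\tau_c$, be $8/7$ if $\tau_c\le E_c\le8\tau_c$, and be $1$ otherwise. By the AM–GM inequality,
$$\mathbb E Y_c=(8e^{-\tau_c}-e^{-8\tau_c})/7\le1.$$
Apply Markov's inequality to $\prod_{c\in S_a}Y_c$ and sum over profiles. The bad event has probability at most
$$(2n+1)\,3^{5n}(7/8)^{60n}\le2^{-n}.$$

Consider an event indexed by $a$ or by $(a,b)$. Any event sharing a variable with it has all its indices within $19n\ell\le w/5$ of $a$. There are at most $5(gw)^2$ such events, including itself. Since $e\cdot2^{1-n}\cdot5(gw)^2<1$, the Lovász Local Lemma shows that with positive probability no bad event occurs. Fix such an outcome, with no ties in the minima below.

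*Clusters.* Put
$$m(y)=\min_{c\in S}\bigl(\log E_c+d(c,y)/\ell\bigr).$$
This function is $(1/\ell)$-Lipschitz. Call $y$ *covered* if $m(y)\le n$, and then put $y$ in the *cluster* of the minimizer $c$, its *center*. All of $S$ is covered. A covered vertex is within $2n\ell$ of its center, and every shortest path to the center stays in the cluster. So each cluster has a spanning tree of depth at most $2n\ell$.

Each $P_{ab}$ meets fewer than $60n$ clusters. Indeed, $j_i=\lfloor m(y_i)\rfloor$ is a profile, and $E_c\ge\tau_c$ for all $c$. Suppose that $c$ is the center of $y\in P_{ab}$, and choose $i$ with $d(y,y_i)\le\ell$. Then $c\in S_a$ and
$$\log E_c=m(y)-d(c,y)/\ell\le j_i+3-d(c,y_i)/\ell,$$
so $E_c\le8\tau_c$. Fewer than $60n$ centers satisfy this, since the bad event does not occur.

*Costs.* Let $F$ be a spanning tree containing the cluster trees and a maximal forest of the subgraph induced by uncovered vertices. A walk of uncovered vertices has cost zero, because $G-S$ lies in a disc. A walk of length at most $5n\ell$ with both ends in one cluster also has cost zero, because closed walks shorter than $w$ are null-homotopic.

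Traverse $P_{ab}$ by alternately moving to its last vertex in the current cluster, at cost zero, and to its next covered vertex, at cost at most two. Thus $P_{ab}$ has cost at most $120n$.

A walk of length at most $n\ell$ with covered ends, whose centers are $a$ and $b$, is homotopic to $P_{ab}$ preceded and followed by tree paths. This holds because the resulting closed walk has length at most $10n\ell<w$. Hence every walk of length at most $n\ell$ has cost at most $120n+2\le122n$. Split $W$ into such walks. ∎

### 2.2 Proof of Theorem 3

We use the following generalization of Tutte's spring theorem.

**Theorem 6** (Colin de Verdière [3]). *Let $G$ be the 1-skeleton of a simplicial triangulation of a closed orientable Riemannian surface of nonpositive curvature, with positive edge weights $c_e$. A map with geodesic edges that minimizes $\sum_e c_e\operatorname{length}(e)^2$ in the homotopy class of the inclusion is an embedding, and gives a triangulation isotopic to the original one.*

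Let $w=\lceil C\log(g+1)\rceil$, and define $n,\ell$ as in Lemma 5. As $C\to\infty$, we have $\ell\to\infty$ uniformly in $g$. Choose $C$ so that $\delta=244/\ell$ satisfies $17\delta<\min(\varepsilon,1)$.

*Step 1: triangulating.* Make the embedding cellular by adding paths of length $w$. In each face, attach a triangulated cylindrical grid with $w$ layers along the boundary walk, and cone off its last layer. A cycle shorter than $w$ either lies within an old face or avoids the cone vertices. In the latter case it projects to a homotopic closed walk in the old graph of no greater length. So the edge-width remains at least $w$, and we may assume that $G$ is a simplicial triangulation.

*Step 2: a coarse map.* Contract the tree $F$ of Lemma 5 to a point $x$. Some $2g$ of the resulting loops cut the surface into a $4g$-gon $\Pi$. Every other loop joins two corners of $\Pi$ through its interior.

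Join an interior point $o$ of $\Pi$ to all corners. These spokes cut the surface into $2g$ quadrilaterals, which we make unit squares. Both $o$ and $x$ have degree $4g\ge4$, so the universal cover $\mathcal Q$ is a locally finite CAT(0) square complex.

Each loop is homotopic to a path of two spokes. Let $\widetilde G$ be the lift of $G$ to the universal cover of the surface. By Lemma 5, contraction gives a $\pi_1$-equivariant map $\varphi:V(\widetilde G)\to\mathcal Q$ with
$$d(\varphi u,\varphi v)\le\delta\, d(u,v)+244n.\tag{1}$$

*Step 3: removing the additive term.* For a halfspace $\mathfrak h$ of $\mathcal Q$, let $s_{\mathfrak h}$ be the signed distance to its hyperplane, positive in $\mathfrak h$. Disjoint hyperplanes are at distance at least one. Therefore
$$s_{\mathfrak h^c}=-s_{\mathfrak h},\qquad s_{\mathfrak k}\ge s_{\mathfrak h}+1\quad\text{if }\mathfrak h\subsetneq\mathfrak k.\tag{2}$$

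The *coordinates* of a point are its values $s_{\mathfrak h}$ truncated to $[-\frac12,\frac12]$. We use the standard description of a CAT(0) cube complex by halfspaces [16, 17]. A family $(t_{\mathfrak h})$ in $[-\frac12,\frac12]$ is the coordinate vector of a unique point provided that:

- $t_{\mathfrak h^c}=-t_{\mathfrak h}$;
- if $\mathfrak h\subsetneq\mathfrak k$ and $t_{\mathfrak h}>-\frac12$, then $t_{\mathfrak k}=\frac12$;
- it differs from the coordinate vector of some vertex in finitely many places.

The distance between two points is at most the sum, over hyperplanes, of the absolute differences of their coordinates.

For $f=s_{\mathfrak h}\circ\varphi$, average the two McShane envelopes:
$$\bar f(v)=\tfrac12\sup_u\bigl(f(u)-\delta d(u,v)\bigr)+\tfrac12\inf_u\bigl(f(u)+\delta d(u,v)\bigr).$$
By (1), $|\bar f-f|\le244n$. Also $\bar f$ is $\delta$-Lipschitz. The operation $f\mapsto\bar f$ is monotone and commutes with negation and with adding constants, so it preserves (2). Hence the truncated values at $v$ are the coordinates of a point $\bar\varphi(v)$. The map $\bar\varphi$ is equivariant.

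At any point, at most two hyperplanes have coordinates other than $\pm\frac12$. As $\delta<1$, the images of adjacent vertices therefore differ on at most four hyperplanes, and are within distance $4\delta$. Joining them by geodesics and passing to the quotient gives a map of $G$, homotopic to the inclusion, with edge lengths at most $4\delta$.

*Step 4: a standard surface.* Triangulate $\Pi$ by the diagonals from one corner, and make the triangles unit equilateral. Sending $o$ to that corner, and extending affinely over each half-square, gives a 2-Lipschitz map. It fixes $\partial\Pi$, so it is homotopic to the identity. After smoothing, we have a map of $G$ to a standard surface, homotopic to the inclusion, with edge lengths at most $16\delta$.

*Step 5: an embedding.* Among geodesic maps in this homotopy class, minimize $\sum_e\exp(\lambda\operatorname{length}(e)^2)$. A minimizer exists by compactness. For large $\lambda$, all its edges are shorter than $17\delta$.

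Put $c_e=\exp(\lambda\operatorname{length}(e)^2)$, evaluated at this minimizer. Squared edge lengths are smooth convex functions of the lifted vertex positions. Our map is a critical point of $\sum_ec_e\operatorname{length}(e)^2$, and hence minimizes it. Theorem 6 completes the proof. ∎

## 3. Triangle-free graphs

Suppose a graph is drawn in a compact connected surface so that every boundary circle is a cycle of the graph. These cycles are called *rings*. There may be none.

**Theorem 7** (Dvořák, Král' and Thomas [4, Theorem 4.1]). *There is a constant $\kappa\ge1$ with the following property. Let $A$ be a triangle-free graph in a surface of Euler genus $\gamma$, with rings of total length $L$ and no non-contractible 4-cycle. Suppose some proper 3-coloring of the rings extends to every proper subgraph containing the rings, but not to $A$. Then the faces of $A$ other than open discs of length four have total length at most $\kappa(\gamma+L)$.*

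The statement in [4] uses face weights, which for these faces are at least a fixed positive multiple of the length.

To prove Theorem 4(a), we precolor a thin ribbon around the dual graph of $T$, one cell at a time. As in [5], Theorem 7 supplies a place free of long faces at which to continue. When the ribbon is complete, its complement is a disc and Grötzsch's theorem applies.

Put $K=\lceil300\kappa\rceil$. Choose $\rho$, $b$ and $\varepsilon$, in this order, each sufficiently small in terms of the previous constants. The requirements on them concern finitely many configurations in one or two equilateral triangles, so they do not depend on $g$.

Suppose that $G$ is a counterexample on a standard surface $\Sigma$, all of whose proper subgraphs are 3-colorable. Every 4-cycle is short, and so bounds a disc. Any 3-coloring of the outer 4-cycle of a plane triangle-free graph extends to the graph (see [4, Theorem 3.7]). By minimality, every 4-cycle of $G$ bounds a disc face.

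### 3.1 Parities and heights

Mark $2K$ equally spaced points on each seam, symmetrically about its midpoint and within $1/100$ of it. In each triangle, mark a copy of a fixed set of $K2^{6K}$ points within $1/100$ of the center. A *spoke* is now a segment from a central marked point to a marked point on a side of the same triangle.

Let $Z$ consist of one point, lying on no spoke, from each face of $G$ that is not a disc bounded by a 4-cycle. A mod 2 cycle of $G$ that bounds in $\Sigma\setminus Z$ is a sum of 4-faces, so it has even size. Hence the bipartite double cover of $G$ extends to a double cover $\widetilde\Sigma$ of $\Sigma\setminus Z$. Each vertex has a *preferred* lift, and each lift of an edge has exactly one preferred end.

Choose a lift of every marked point. Give a spoke parity 0 if one of its lifts joins the chosen lifts of its ends, and parity 1 otherwise. In each triangle, retain $K$ central points with the same vector of $6K$ spoke parities.

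Let a seam $e$ lie in triangles $t,t'$. For retained $p\in t$ and $p'\in t'$, the parity of a path $pqp'$ now depends only on the marked point $q\in e$. Retain $K$ points $q$ giving the same parity, and call it $\operatorname{par}(e)$.

**Claim 1.** *There are piecewise affine 20-Lipschitz functions $f_t:t\to\mathbb R$ such that:*

1. *their values at corners lie in $3\mathbb Z$;*
2. *on a seam $e$ between $t$ and $t'$, the difference $f_t-f_{t'}$ is a constant congruent to $3\operatorname{par}(e)$ modulo 6;*
3. *along each side, $f_t$ meets $\mathbb Z+\frac12$ at six or seven points, crossing it at each. These points are at distance at least $1/20$ from each other and from the corners.*

*Proof.* Go around $x$ and label the corners by $\mathbb Z/2$, adding $\operatorname{par}(e)$ whenever $e$ is crossed. This is consistent because each seam is crossed twice. Call a seam *odd* if the corners at its two ends have different labels. Its two triangles agree on this.

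Each triangle has zero or two odd sides, so the odd seams are crossed by a family of disjoint closed curves. Orient these curves. Choose an affine function $a_t$ whose corner values are integers of the prescribed parities. Take it constant if no curve crosses $t$. Otherwise, make it larger by one at the corners to the left of the curve than at those to the right.

Since $\Sigma$ is oriented, $a_t-a_{t'}$ is constant on $e$, and it is congruent to $\operatorname{par}(e)$ modulo 2. In barycentric coordinates, put
$$f_t=3a_t+\tfrac{13}{2}\bigl(1-\max(\lambda_1,\lambda_2,\lambda_3)\bigr).$$
Up to reversal and adding an integer, its values at the start, midpoint and end of a side are $(0,\frac{13}4,0)$ or $(0,\frac{19}4,3)$, and it is linear in between. The assertions follow. ∎

### 3.2 Ribbons

A *selection* consists of a retained point $p_t$ in each of some triangles, and a retained point $q_e$ on each of some seams. A seam may be selected only if both its triangles are. The *core* $X$ is the union of the points $p_t$ and the paths $p_tq_ep_{t'}$.

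A selection has two kinds of *cells*.

- For a selected triangle $t$, the cell $V_t$ is the translate of $t$, scaled by $b$, with center $p_t$.
- For a selected seam $e$, take the subsegment of $e$ of length $b$ centered at $q_e$. The cell $R_e$ consists of the two parallelograms joining this segment to the parallel sides of $V_t$ and $V_{t'}$.

The cell $R_e$ is a union of *cross-segments* of length $b$ parallel to $e$. Their endpoints form its two *banks*.

Let $N$ be the union of the cells, and let $\Omega$ be the closure of $\Sigma\setminus N$. Spokes are within $5^\circ$ of perpendicular to their seams. Thus $N$ is a polygonal ribbon surface that deformation retracts to $X$. If everything is selected, then $X$ is the dual graph of $T$, and $\Omega$ is a disc whose boundary consists of all the banks.

Define $h:N\to\mathbb R/3\mathbb Z$ by transferring $f_t$ to $V_t$, and $f_t|_e$ to each cross-segment of $R_e$, by rescaling the domain. This function is continuous and locally $O(1/b)$-Lipschitz. It vanishes on the banks and at all corners of cells. A *switch* is a point on a cell boundary where $h$ is a half-integer. There are six or seven on each side of each $V_t$, and no others.

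The restriction of $\widetilde\Sigma$ to $X$ extends uniquely to a double cover $\widetilde N$ of $N$. By Claim 1(2), $h$ lifts to a continuous function
$$\tilde h:\widetilde N\to\mathbb R/6\mathbb Z$$
whose values on the two sheets differ by 3. We normalize it to equal the transferred $f_t$ on the sheet over $V_t$ containing the chosen lift of $p_t$. Enlarging the selection only extends these objects.

Perturb $G$ slightly, without crossing $Z$. We may then assume that no vertex lies on the boundary of any possible cell, and that no edge passes through a corner or switch of one.

A *patch* is a disc of radius $O(\varepsilon)$ that is centered at a corner of a cell or meets at most one side of the cells. Every set of diameter at most $10\varepsilon$ meeting $N$ lies in a patch. A patch meets each of $N$, $\Omega$ and $\partial\Omega$ in an empty or contractible set, and contains at most one switch.

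### 3.3 The precoloring

Let $H\subseteq G$ have no isolated vertices. A set is *clean for $H$* if it is disjoint from $H$ or from $Z$. A selection is *clean for $H$* if all the discs $B(p_t,2\rho)$, for selected $t$, and $B(y,10b)$, for $y\in X$, are clean. Cleanness passes to subgraphs.

Assume the selection is clean. Let $p\in N$ be within $b$ of $H$. Join $p$ to a point $y\in X$ by a segment of length at most $b$: to $p_t$ in $V_t$, or along a cross-segment in $R_e$. The disc $B(y,10b)$ meets $H$, so it misses $Z$. Transport along the segment therefore identifies the fibers of $\widetilde N$ and $\widetilde\Sigma$ over $p$.

On a side shared by two cells the two definitions agree, since the two segments and $X$ enclose a region of $V_t$ missing $Z$. So the identification is continuous.

Let $p\in N$ lie on an edge of $H$ with end $v$. Lift the segment $vp$ starting at the preferred lift of $v$, and let $\theta(v,p)$ be the value of $\tilde h$ at its other end. In a patch meeting $H\cap N$, fixing one sheet gives
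$$\theta(v,p)\equiv\hat h(p)+3\sigma(v)\pmod 6.\tag{3}$$
Here $\hat h$ is a real lift of $h$ varying by less than $1/10$, and $\sigma(v)\in\{0,1\}$ differs at the two ends of each edge of $H$ in the patch.

Prescribe colors in $\mathbb Z/3$ by two rules.

**(P1)** Suppose an edge $uv$ of $H$ meets a cell boundary at $p$. Exactly one of $\theta(u,p)$ and $\theta(v,p)$ is within $1/2$ of an even integer. Call that end the *root* of the edge, and give it this integer modulo 3. Its color is thus the integer nearest to $h(p)$.

**(P2)** Give a vertex $v\in N$ the even integer nearest to $\theta(v,v)$, modulo 3, rounding ties upward.

These rules define a proper precoloring, by (3). Two prescriptions at one vertex use even integers at distance at most $1+\frac12+\frac1{10}<2$, so they agree. At adjacent vertices, the even integers are at distance at least $3-2-\frac1{10}>0$ modulo 6, so they differ modulo 3.

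Edges near $N$ are straight. Hence an edge meeting cell boundaries more than once lies in a patch centered at a corner. There $\hat h$ is within $1/10$ of an integer. So the root does not depend on the crossing point, and this patch contains no switch.

Call a clean selection together with $H$ an *obstruction* if the precoloring does not extend to $H$. The empty selection with $G$ is an obstruction. **Fix an obstruction with as many cells as possible.** Let $m$ be the number of unselected seams.

### 3.4 An auxiliary graph

Suppose first that $m>0$. By completing the selection arbitrarily, we see that $\Omega$ is a disc with the missing cells attached. It is connected and has Euler characteristic at least $1-m$. So its Euler genus is at most $m+1\le2m$.

Besides banks, $\partial\Omega$ contains at most $2m$ sides of cells $V_t$. Every boundary circle contains such a side, since the banks of a complete selection form a single circle. Thus the switches divide $\partial\Omega$ into at most $14m$ *arcs*, with at least six on each circle.

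If $m=0$, then $\Omega$ is a disc, and we regard its whole boundary as one arc.

On an arc $\alpha$, the integer nearest to $h$ is a constant $c_\alpha\in\mathbb Z/3$. Arcs meeting at a switch have different constants. By §3.3, each edge meets at most one arc.

Say that a vertex *belongs to $\alpha$* if it is the root of an edge meeting $\alpha$. It then has color $c_\alpha$. No vertex belongs to two arcs, since these would be consecutive and would prescribe different colors.

Call a vertex *free* if it is not precolored. Every precolored neighbor $u$ of a free vertex $v$ belongs to an arc. Indeed, if $u\in N$, then $uv$ crosses $\partial\Omega$ and its root must be $u$. If $u\notin N$, then the edge prescribing its color crosses $\partial\Omega$.

Define a simple graph $A$ on the free vertices and one vertex $a_\alpha$ for each arc. Keep the edges of $H$ having a free end, replace an end belonging to $\alpha$ by $a_\alpha$, and discard duplicates. If $m>0$, also join the vertices of consecutive arcs, forming rings. The precoloring $a_\alpha\mapsto c_\alpha$ does not extend to $A$, since an extension would give one for $H$.

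We draw $A$ as follows. Draw each kept edge from a free end, stopping if it reaches $\partial\Omega$. For each root in $\Omega$, choose a *tether*: the part of one edge rooted there that leads from the root to its first point on $\partial\Omega$. Roots are unique, so all these segments have disjoint interiors.

If $m>0$, contract each arc, less two tiny end intervals, together with its tethers. These sets are disjoint trees, each meeting the boundary in an interval. We obtain a drawing of $A$ in $\Omega$ with the rings on the boundary, and we need alter nothing farther than $2\varepsilon$ from $N$. If $m=0$, contract the whole boundary with its tethers, obtaining a drawing in the sphere.

**Claim 2.** *The graph $A$ is triangle-free, and all its 4-cycles are contractible.*

*Proof.* A cycle of length at most four with only free vertices is a cycle of $H$ in $\Omega$ of metric length less than $4\varepsilon$. It is a 4-cycle and is contractible in $\Omega$.

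Split any other cycle of length at most four, at its vertices $a_\alpha$, into ring edges and walks with free interior. Such a walk $Q$ comes from a walk in $H$ of the same length between roots $u,u'$. Together with any tethers, it gives a curve in $\Omega$ between points $p,p'\in\partial\Omega$ lying on edges rooted at $u,u'$. All these edges lie in one patch.

By (3) and (P1), $\sigma(u)$ has the parity of the integer nearest to $\hat h(p)$, and likewise for $u'$ and $p'$. The boundary interval from $p$ to $p'$ in the patch contains at most one switch. If it contains none, $Q$ is even and homotopic to a constant walk. If it contains one, $Q$ is odd and homotopic to the corresponding ring edge.

For $m=0$ this proves the claim. For $m>0$, our cycle has the parity and homotopy class of a closed walk of length at most four in a ring. Rings have length at least six, so this walk is even and null-homotopic. ∎

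If $m=0$, Grötzsch's theorem 3-colors $A$, and permuting the colors gives its one precolored vertex the required color. This is a contradiction, so $m>0$.

### 3.5 Adding a cell

Let $A'$ be a minimal subgraph of $A$ that contains the rings and to which their precoloring does not extend. Let $H'\subseteq H$ consist of the edges meeting $N$ and the edges represented in $A'$. It has the same precoloring as $H$, and this precoloring does not extend to $H'$.

Let $U$ be the set of free vertices on faces of $A'$ other than open discs of length four. By Theorem 7,
$$|U|\le16\kappa m.\tag{4}$$

**Claim 3.** *Every disc $B$ at distance more than $10\varepsilon$ from $N\cup U$ is clean for $H'$.*

*Proof.* Near $B$, the drawings of $A'$ and $H'$ coincide. Suppose $B$ meets $H'$ and contains a point $z\in Z$. Then $B$ meets an edge on the boundary of the face $f$ of $A'$ containing $z$. The ends of this edge are free and are not in $U$, so $f$ is a disc of length four.

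Since $A'$ has minimum degree at least two, $f$ is bounded by a 4-cycle. This cycle lies within $3\varepsilon$ of $B$, so it is a cycle of $G$. As $g\ge1$, it bounds only one disc in $\Sigma$, and that disc is a face of $G$. This contradicts the definition of $Z$. ∎

Call each unselected triangle *available*, and likewise each unselected seam whose two triangles are selected. Every unselected seam is available or is a side of an available triangle. So there are at least $m/3$ available objects.

The *zone* of a triangle is the triangle itself, and the zone of a seam is the union of its two triangles. A point other than $x$ lies in the zones of at most six available objects. By (4), the zone of some available object contains at most $288\kappa<K$ points of $U\setminus\{x\}$.

*Suppose this object is a triangle.* The triangle is disjoint from $N$. The discs of radius $3\rho$ about its $K$ retained points are disjoint, so one of them misses $U$. Select its center. By Claim 3, the enlarged selection is clean for $H'$.

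*Suppose it is a seam between $t$ and $t'$.* From each of the $K$ candidate paths $p_tqp_{t'}$, remove the points at distance less than $\rho$ from its ends. Since $b$ is small in terms of $\rho$ and $K$, the remaining parts are more than $30b$ from each other and from $N$. One of them is therefore more than $11b$ from $U$. Select its point $q$.

For $y$ in this remaining part, $B(y,10b)$ is clean by Claim 3. For every other point $y$ of the path, $B(y,10b)$ lies in one of the clean discs $B(p_t,2\rho)$ and $B(p_{t'},2\rho)$. So the enlarged selection is again clean for $H'$.

Enlarging a selection only adds prescriptions. In both cases we have an obstruction with more cells, a contradiction. This proves Theorem 4(a). ∎

## 4. Eulerian triangulations

We prove Theorem 4(b). Let $G$ be an $\varepsilon$-drawn Eulerian triangulation of $\Sigma$. Its lift to the universal cover has a proper 3-coloring, unique up to permuting colors. Deck transformations permute the colors, and this monodromy defines a 3-sheeted cover $\mathcal E\to\Sigma$. Each vertex has a distinguished point in its fiber, namely its own color. No lift of an edge joins two distinguished points.

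*Lifting the monodromy.* Label the fiber over $x$ by $\mathbb Z/3$. Transport along an oriented seam $e$ has the form $y\mapsto s_e(y+c_e)$, with $s_e=\pm1$ and $c_e\in\mathbb Z/3$. Around a triangle of $T$,
$$s_1s_2s_3=1,\qquad c_1+s_1c_2+s_1s_2c_3=0.\tag{5}$$

The signs define a double cover $T'$ of $T$, possibly disconnected, with deck involution $\iota$. Give the lift of $e$ starting on sheet $\pm$ the value $\pm c_e$. By (5), this is a $\mathbb Z/3$-cocycle $c$, and $\iota^*c=-c$.

Since $T'$ is orientable, its cocycles are the flows of its dual graph. Every $\mathbb Z/3$-flow lifts to an integer flow with absolute values at most 2 (Tutte [18]). Let $\omega$ be such a lift of $c$. Then $\iota^*\omega-\omega$ is an anti-invariant integer cocycle, bounded by 4 and congruent to $-2c\equiv c$. We may therefore take the $c_e$ to be integers in $[-4,4]$ satisfying (5) over $\mathbb Z$.

*Concentrating it on curves.* The transport maps now lie in the infinite dihedral group generated by $y\mapsto-y$ and $y\mapsto1-y$. Each is a reduced word of length at most 9. Write the letters of this word at equally spaced points in the middle third of its seam.

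The Cayley graph of the group is a tree. So three reduced words with trivial product have the form $PQ^{-1}$, $QR^{-1}$, $RP^{-1}$ without cancellation. In each triangle we can therefore pair equal letters by disjoint segments, each cutting off a corner. The segments form disjoint simple closed curves, each labeled by a generator. We may assume they avoid the vertices of $G$.

Modulo 3, each generator is a transposition. Regluing $\Sigma\times\mathbb Z/3$ along the curves by these transpositions gives a cover with the same transport along every seam as $\mathcal E$. So it is isomorphic to $\mathcal E$. The distinguished points thus give labels $V(G)\to\mathbb Z/3$ such that the ends of each edge have different labels once the transpositions along the edge are applied.

*Recoloring.* Only finitely many patterns occur in a triangle. Hence the curves have disjoint annular neighborhoods of some absolute width, and we take $\varepsilon$ much smaller than this width. We now recolor as in [2].

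Choose a positive side of each curve, and let $d$ be the signed distance from it. Suppose the curve exchanges $i$ and $j$. Throughout its annulus, express labels in the convention of the positive side. Leave the third label as it is, and assign colors as follows, where $*$ is a fourth color.

| | $d<0$ | $0<d\le\varepsilon$ | $\varepsilon<d\le2\varepsilon$ | $d>2\varepsilon$ |
|---|---|---|---|---|
| label $i$ | $j$ | $*$ | $*$ | $i$ |
| label $j$ | $i$ | $i$ | $j$ | $j$ |

The two outer columns agree with the original labels, which we use as colors everywhere else. The ends of an edge in the annulus have different labels and lie in the same or consecutive columns. Within two consecutive columns, no color is used for two labels. So the 4-coloring is proper. ∎

## 5. Sharpness

**Proposition 8.** *There is $c>0$ such that, for all large $g$, the surface $S_g$ has a triangle-free quadrangulation and an Eulerian triangulation, each with edge-width at least $c\log g$ and chromatic number at least 5.*

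*Proof.* By Erdős [8], there is a connected graph $J$ of girth at least $k$ and chromatic number at least 5 with $2^{O(k)}$ edges. Take $k=\lceil c\log g\rceil\ge4$, with $c$ small enough that $J$ has cycle rank at most $g$. Add paths of length $k$ until the rank is exactly $g$.

Thicken $J$ to an orientable ribbon surface and double it along its boundary. This gives $S_g$, containing two copies of $J$ whose complement is a union of annuli. Fill each annulus with a cylindrical square grid of height $k$.

In the resulting quadrangulation, a cycle shorter than $k$ misses one copy of $J$. It projects to a homotopic closed walk shorter than $k$ in the other copy, so it is contractible. Contractible cycles in a quadrangulation are even, so there are no triangles.

Adding a vertex of degree four in each face gives an Eulerian triangulation. Its edge-width is still at least $k$, since a two-edge path through a new vertex is homotopic to an old path of length at most two. Both graphs contain $J$. ∎

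Thus the edge-width required in each of Theorems 1 and 2, and in Hutchinson's theorem on even-faced graphs, is $\Theta(\log g)$.
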